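\documentclass[11pt,british]{amsart}

\usepackage[T1]{fontenc}
\usepackage{babel,amssymb,enumerate,cite}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\Dir}{\mathcal D}
\newcommand{\Bq}{\mathcal B}

\title{Stable harmonic $G$-structures on round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify stable critical points of the energy for the classical
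geometric structures on round spheres, with no assumption of symmetry,
torsion type or small energy. A stable harmonic $\Gtwo$-structure on $S^7$
is given by a Killing spinor. A stable harmonic almost Hermitian structure
on $S^6$ is a conformal image of the octonionic one. On $S^3$, the stable
harmonic unit vector fields are the Hopf fields, and the stable harmonic
frames are the left- and right-invariant ones. There is no stable harmonic
frame on $S^7$, and no stable harmonic unit vector field on $S^n$ for
$n\geq 9$. More precisely, for $n\geq9$ the only stable weakly harmonic unit
vector fields are the singular radial fields. In all these cases, therefore,
stability implies absolute minimality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Harmonic maps, introduced by Eells and Sampson \cite{ES}, are the critical
points of the energy. Those with non-negative second variation are called
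\emph{stable}. On round spheres stability is very restrictive. Xin
\cite{Xin} proved that a stable harmonic map defined on $S^n$, $n\geq3$, is
constant. There are analogous theorems of Lawson and Simons for currents
\cite{LS}, and of Bourguignon, Lawson and Simons for Yang--Mills fields
\cite{BL}. In particular, stable $\mathrm{SU}(2)$ Yang--Mills fields on
$S^4$ are instantons, and so are absolute minima.

Gluck and Ziller \cite{GZ} and Calabi and Gluck \cite{CG} proposed to single
out the best geometric structures on a sphere by regarding them as sections
of a fibre bundle and minimising a functional. For the energy, this
programme was developed by Wiegmink \cite{Wie} and Wood
\cite{Wood1,Wood2,Wood4}. Gonz\'alez-D\'avila and Mart\'in Cabrera \cite{GM}
treated arbitrary $G$-structures. They identified the energy with the squared
$L^2$-norm of the intrinsic torsion, up to constants, and obtained its first
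and second variations. The critical points are the \emph{harmonic
$G$-structures}. They are the stationary points of the flows studied in
\cite{DGK,LSE}, and for $G=\Gtwo$ they are the structures with
divergence-free torsion considered by Grigorian \cite{Gri}.

The absolute minima on spheres are well understood. On $S^3$ the unit vector
fields of least energy are the Hopf fields \cite{Bri,HKW}. In higher
dimensions the Hopf fields are unstable \cite{Wood2,Wood3}, and the infimum
is the energy of the singular radial fields \cite{BW,BBG}. Bor,
Hern\'andez-Lamoneda and Salvai \cite{BHLS} showed that the octonionic
structures on $S^6$ and $S^7$ are minimisers. On the other hand, the
stability results on spheres that we know of concern individual structures,
or invariant families such as those in \cite{LMSS}. They leave open whether
the energy has other local minima, for instance in other homotopy classes.

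In this paper we study arbitrary stable critical points. For harmonic
structures on the unit sphere we prove the following.
\begin{enumerate}[(i)]
\item A $\Gtwo$-structure on $S^7$ is stable if and only if it is defined by
a Killing spinor (Theorem \ref{thm:spinor}).
\item An almost Hermitian structure on $S^6$ is stable if and only if it is a
conformal image of the octonionic one (Theorem \ref{thm:six}).
\item A frame on $S^3$ is stable if and only if it is left- or
right-invariant (Theorem \ref{thm:spinor}). No frame on $S^7$ is stable
(Theorem \ref{thm:frames}).
\item A unit vector field on $S^3$ is stable if and only if it is a Hopf
field (Theorem \ref{thm:hopf}).
\item No unit vector field on $S^n$, $n\geq9$, is stable. In the Sobolev
class $W^{1,2}$, the stable ones are exactly the radial fields (Theorem
\ref{thm:radial}).
\end{enumerate}
Thus the stable structures of these types are the ones that come from the
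quaternions and the octonions. Our method does not settle the case of unit
vector fields on $S^5$ and $S^7$ (Remark \ref{rem:open}), and we do not treat
other structure groups.

Xin's argument, which averages the second variation over conformal vector
fields, does not give a vanishing theorem here, because these fields change
the Levi-Civita connection. It gives an upper bound for the energy, valid for
every $G$ (Theorem \ref{thm:conformal}). This bound suffices on $S^6$ and for
frames on $S^7$, and each remaining case needs a further idea. For spinors,
corrected test fields bound the trace-free symmetric torsion by the variance
of the scalar torsion. The harmonic equation gives the opposite bound, with
exactly the same constant, by the argument of the almost-Schur lemma of
Andrews and De~Lellis--Topping \cite{DT}. For vector fields on $S^3$ we rotate
Jacobi fields by the complex structure of the fibre, a device used for maps
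by Chen \cite{Chen}, and we solve the resulting overdetermined system. In
high dimensions we compare the given field with a well-chosen radial field,
in the spirit of J\"ager and Kaul \cite{JK}, and use a twisted form of the
stability inequality of Schoen and Uhlenbeck \cite{SU}. For recent sharp
uses of that inequality for maps, see Li \cite{Li}.

\section{Preliminaries}

Throughout, $S^n\subset\mathbb R^{n+1}$ is the unit sphere and $n\geq3$.
Integrals are taken with respect to the volume measure normalised to total
mass one, and $\bar f=\int f$. We denote by $\{e_i\}$ a local orthonormal
frame and write $\nabla_i=\nabla_{e_i}$ and $\Delta=-\nabla^*\nabla$. We put
\[
(X\wedge Y)Z=\inp XZY-\inp YZX .
\]
The inner product on $\mathfrak{so}(n)$ is $-\frac12\tr AB$, so that the
$e_i\wedge e_j$, $i<j$, are orthonormal. With the convention
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the curvature of the sphere is
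$R(X,Y)=-X\wedge Y$. Every vector field $Z$ of class $W^{1,2}$ satisfies
\begin{equation}\label{ricci}
\int\big((\Div Z)^2-\tr(\nabla Z\circ\nabla Z)\big)=(n-1)\int|Z|^2 .
\end{equation}

For $a\in\mathbb R^{n+1}$, let $z_a(x)=\inp ax$ and $X_a=\nabla z_a$. Then
$\nabla X_a=-z_a\Id$ and $\Delta X_a=-X_a$. The symbol $\sum_a$ always means
a sum over an orthonormal basis of $\mathbb R^{n+1}$. We have
\begin{equation}\label{sums}
\sum_a z_a^2=1,\qquad \sum_a z_aX_a=0,\qquad
\sum_a X_a\otimes X_a=\sum_ie_i\otimes e_i .
\end{equation}

Let $G\subset\SO(n)$ be closed and connected, and let
$\mathfrak{so}(n)=\mathfrak g\oplus\mathfrak m$ be the orthogonal
decomposition. A $G$-structure $\sigma$ compatible with the round metric has
a minimal connection $\nabla+\xi$, where $\xi_X\in\mathfrak m$ is the
\emph{intrinsic torsion}. By \cite{GM}, the energy of $\sigma$ is, up to an
additive and a positive multiplicative constant, the total bending
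\[
B(\sigma)=\frac12\int|\xi|^2 ,
\]
and $\sigma$ is harmonic if and only if $d^*\xi=0$. A harmonic $G$-structure
is \emph{stable} if $\frac{d^2}{dt^2}B(\sigma_t)\geq0$ at $t=0$ for every
smooth variation $\sigma_t$ of $\sigma$. Local minima are stable. All
structures are smooth unless we say otherwise.

Several of our structures are given by a unit section $\psi$ of a Euclidean
vector bundle with a metric connection, in such a way that $B$ is a positive
multiple of $\int|\nabla\psi|^2$. Put $\lambda=|\nabla\psi|^2$. Then $\psi$
is harmonic if and only if
\begin{equation}\label{harm}
\nabla^*\nabla\psi=\lambda\psi ,
\end{equation}
and it is stable if and only if, in addition,
\begin{equation}\label{Q}
Q(W)=\int\big(|\nabla W|^2-\lambda|W|^2\big)\geq0
\qquad\text{for all sections }W\perp\psi .
\end{equation}
We also write $Q$ for the associated symmetric bilinear form.

The next lemma will be used to exclude torsion of purely vectorial type.

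\begin{lemma}\label{lem:weyl}
Let $\theta$ be a vector field on $S^n$. The connection
$\nabla'_X=\nabla_X+\theta\wedge X$ has curvature
$R'(X,Y)=PX\wedge Y-PY\wedge X$, where
\[
PX=\nabla_X\theta-\inp\theta X\theta+\tfrac12(|\theta|^2-1)X .
\]
The tensor $P$ does not vanish identically.
\end{lemma}

\begin{proof}
The formula follows from
\begin{gather*}
R'(X,Y)=-X\wedge Y+\nabla_X\theta\wedge Y-\nabla_Y\theta\wedge X
+[\theta\wedge X,\theta\wedge Y],\\
[\theta\wedge X,\theta\wedge Y]=|\theta|^2X\wedge Y
-\inp\theta X\,\theta\wedge Y+\inp\theta Y\,\theta\wedge X .
\end{gather*}
If $P=0$, then $\nabla|\theta|^2=(1+|\theta|^2)\theta$. Hence $\theta$
vanishes at a maximum point of $|\theta|$, so $\theta=0$. But then
$P=-\frac12\Id$.
\end{proof}

\section{Stability and the intrinsic torsion}

Conformal transformations act on $G$-structures: one pushes the adapted
frames forward and rescales them to unit length. This yields a restriction
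valid for all structure groups.

\begin{theorem}\label{thm:conformal}
The intrinsic torsion of a stable harmonic $G$-structure on $S^n$ satisfies
\[
(n-2)\int|\xi|^2\leq2\dim\mathfrak m .
\]
\end{theorem}

\begin{proof}
Let $g$ be the round metric. If frames for $g$ and for $e^{2f}g$ are
identified by rescaling, the Levi-Civita connection of $e^{2f}g$ becomes
$\nabla_X+\nabla f\wedge X$. So the intrinsic torsion becomes
$\xi_X-(\nabla f\wedge X)_{\mathfrak m}$.

Let $F_t$ be the flow of $X_a$, with $|a|=1$. Then $F_t^*g=e^{2f_t}g$, where
\[
f_t=-\log(\cosh t+z_a\sinh t)=-tz_a+\tfrac12t^2(z_a^2-1)+O(t^3).
\]
The structures $\sigma^a_t=(F_t)_*\sigma$ form a variation of $\sigma$, and
\[
2B(\sigma^a_t)=\int e^{(n-2)f_t}\sum_i
\big|\xi_{e_i}-(\nabla f_t\wedge e_i)_{\mathfrak m}\big|^2 .
\]
We take the coefficient of $t^2$ and sum over $a$. The terms linear in $\xi$
contain the factor $\sum_az_aX_a=0$. By \eqref{sums}, what remains is
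\[
\int\Big(\frac{-n(n-2)+(n-2)^2}{2}\,|\xi|^2
+\sum_{i,j}|(e_j\wedge e_i)_{\mathfrak m}|^2\Big)
=2\dim\mathfrak m-(n-2)\int|\xi|^2 .
\]
Stability makes this quantity non-negative.
\end{proof}

A first application concerns the trivial group, whose structures are the
global oriented orthonormal frames. For $n\geq3$ they exist only on $S^3$ and
$S^7$.

\begin{theorem}\label{thm:frames}
No harmonic frame on $S^7$ is stable.
\end{theorem}

\begin{proof}
Let $\{E_j\}$ be a frame on $S^n$, $n=7$, and put
$\Gamma_{ijk}=\inp{\nabla_{E_i}E_j}{E_k}$. Then
$|\xi|^2=\frac12\sum\Gamma_{ijk}^2$. Summing \eqref{ricci} over the fields
$E_j$ gives
\[
\int\Big(\sum_j\Big(\sum_i\Gamma_{iji}\Big)^2
-\sum_{i,j,k}\Gamma_{ijk}\Gamma_{kji}\Big)=n(n-1).
\]
Decompose $\xi=\xi_1+\xi_2+\xi_3$ under $\mathrm O(n)$. Here $\xi_1$ is
totally skew-symmetric, $\xi_2$ is trace-free with zero cyclic sum, and
$(\xi_3)_X=\theta\wedge X$ for a vector field $\theta$. These modules are
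irreducible and inequivalent, so the integrand is diagonal. The sum
$\sum\Gamma_{ijk}\Gamma_{kji}$ equals $-2|\xi|^2$ on the first module and
$|\xi|^2$ on the other two. The trace term equals $(n-1)|\xi|^2$ on the third
module and vanishes on the first two. Therefore
\[
\int\big(2|\xi_1|^2-|\xi_2|^2+(n-2)|\xi_3|^2\big)=n(n-1)=2\dim\mathfrak m .
\]

If the frame is harmonic and stable, Theorem \ref{thm:conformal} now forces
$\xi_1=\xi_2=0$. The frame is then parallel for the connection of Lemma
\ref{lem:weyl}, so $PX\wedge Y=PY\wedge X$. Taking the exterior product with
$Y$ shows that $PY$ is always collinear with $Y$. Hence $P$ is a multiple of
the identity at each point, and the same equation gives $P=0$. This
contradicts Lemma \ref{lem:weyl}.
\end{proof}

\section{Stable almost Hermitian structures}

The octonionic structure on $S^6\subset\operatorname{Im}\mathbb O$ is
$J_0X=x\times X$. The bound of Theorem \ref{thm:conformal} turns out to be
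exactly its energy.

\begin{theorem}\label{thm:six}
For an almost Hermitian structure $J$ on the round $S^6$, the following
conditions are equivalent:
\begin{enumerate}[\rm (i)]
\item $J$ is harmonic and stable.
\item $J$ is an absolute minimum of the energy.
\item $J$ is the image of $J_0$ under a conformal transformation of $S^6$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $G=\Un(3)$ we have $\dim\mathfrak m=6$ and
$\xi_X=-\frac12J\nabla_XJ$. If $X$ is a unit vector, $\nabla_XJ_0$ vanishes
on $X$ and $J_0X$ and is an isometry on their orthogonal complement. Thus
$|\xi_X|^2=\frac12$ and $|\xi|^2=3$ for $J_0$. By \cite[Theorems 1 and
2]{BHLS}, $J_0$ is an absolute minimum, and the absolute minima are exactly
the structures of Gray--Hervella type $\mathcal W_1\oplus\mathcal W_4$.
Theorem \ref{thm:conformal} says that a stable structure has
$\int|\xi|^2\leq3$. Hence (i) implies (ii), and the converse is clear.

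The equivalence of (ii) and (iii) follows from known results. The type
$\mathcal W_1\oplus\mathcal W_4$ is conformally invariant, so (iii) implies
(ii). Conversely, a six-dimensional structure of this type is locally
conformally K\"ahler or globally conformal to a nearly K\"ahler structure
\cite{But}, \cite[Theorem 10]{CI}. Since $S^6$ is simply connected and admits
no K\"ahler metric, $J$ is nearly K\"ahler and non-K\"ahler for some metric
conformal to the round one. That metric is Einstein with positive scalar
curvature \cite{Gray}. Being conformally flat, it has constant curvature.
After rescaling, it is the pull-back of the round metric by a conformal
transformation. Finally, every nearly K\"ahler structure on the round $S^6$
is congruent to $J_0$ \cite{Fr2}.
\end{proof}

\section{Stable \texorpdfstring{$\Gtwo$}{G2}-structures and frames via
spinors}

In this section $(n,G)$ is $(7,\Gtwo)$ or $(3,\{1\})$. The real spinor bundle
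of $S^n$ has rank $n+1$. Clifford multiplication is skew-symmetric and
satisfies $X\cdot X\cdot{}=-|X|^2$. The group $\mathrm{Spin}(n)$ is
transitive on unit spinors, with stabiliser $G$. Since $S^n$ is simply
connected, $G$-structures correspond to unit spinor fields $\psi$, up to
sign, and $B$ is a positive multiple of $\int|\nabla\psi|^2$; see
\cite{ACFH,Gri,Nie}. The endomorphism $X\wedge Y$ acts on spinors as
$\frac14(X\cdot Y-Y\cdot X)$.

A \emph{Killing spinor} satisfies $\nabla_X\psi=\pm\frac12X\cdot\psi$. The
Killing spinors define the standard nearly parallel $\Gtwo$-structures on
$S^7$, and the left- and right-invariant orthonormal frames on $S^3$.

For a unit spinor $\psi$, the map $X\mapsto X\cdot\psi$ is an isometry onto
$\psi^\perp$. So we may define an endomorphism $T$ and a cross product by
\[
\nabla_X\psi=TX\cdot\psi,\qquad
X\cdot Y\cdot\psi=-\inp XY\psi+(X\times Y)\cdot\psi .
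\]
The form $\inp{X\times Y}Z$ is totally skew-symmetric, and
$|X\times Y|=|X\wedge Y|$. Write
\[
T=\frac\tau n\Id+T_0+T_1,\qquad v=\sum_ie_i\times Te_i ,
\]
with $T_0$ symmetric and trace-free and $T_1$ skew-symmetric. Norms of these
endomorphisms are Hilbert--Schmidt norms. If $\Dir$ is the Dirac operator,
then
\begin{equation}\label{dirac}
\Dir\psi=-\tau\psi+v\cdot\psi,\qquad
\lambda=\frac{\tau^2}n+|T_0|^2+|T_1|^2 .
\end{equation}
We have $\inp vY=\inp{T_1}{Y\times\cdot\,}$ and
$|Y\times\cdot\,|^2=(n-1)|Y|^2$. Hence
\begin{equation}\label{CS}
|v|^2\leq(n-1)|T_1|^2 ,
\end{equation}
with equality only if $T_1X=\frac1{n-1}v\times X$ for all $X$.

Put $\Div T=\sum_i(\nabla_iT)e_i$. Since
$\Delta\psi=(\Div T)\cdot\psi-\lambda\psi$, the spinor is harmonic if and
only if $\Div T=0$. Computing $R(X,Y)\psi=-\frac12(X\times Y)\cdot\psi$ in
terms of $T$ gives
\begin{equation}\label{codazzi}
(\nabla_XT)Y-(\nabla_YT)X=2\,TX\times TY-\tfrac12X\times Y ,
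\end{equation}
and, by contraction,
\begin{equation}\label{bianchi}
X(\tau)-\inp{\Div T^t}X=-2\inp{TX}v .
\end{equation}

\begin{lemma}\label{lem:test}
Let $\psi$ be harmonic and let
$W_a=\nabla_{X_a}\psi-\frac{\bar\tau}nX_a\cdot\psi$. Then
\[
\sum_aQ(W_a)=\frac1n\int(\tau-\bar\tau)^2-(n-1)\int|T_0|^2
-\int\big((n-1)|T_1|^2-|v|^2\big).
\]
\end{lemma}

\begin{proof}
Let $X=X_a$. We commute derivatives, using $\nabla X=-z_a\Id$,
$\Delta X=-X$, $\nabla R=0$ and $\mathrm{Ric}=n-1$. This gives
\[
\Delta(\nabla_X\psi)=\nabla_X\Delta\psi-2z_a\Delta\psi+(n-2)\nabla_X\psi
+2\sum_iR(e_i,X)\nabla_i\psi .
\]
The last term is
$\frac12\sum_i(X\cdot e_i-e_i\cdot X)\cdot\nabla_i\psi
=X\cdot\Dir\psi+\nabla_X\psi$. By \eqref{harm}, for every $W\perp\psi$,
\[
Q(\nabla_X\psi,W)=-\int\inp{(n-1)\nabla_X\psi+X\cdot\Dir\psi}W .
\]
From this, \eqref{sums} and \eqref{dirac}, we obtain
\[
\sum_aQ(\nabla_{X_a}\psi)=\int\big(|\Dir\psi|^2-(n-1)\lambda\big),\qquad
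\sum_aQ(\nabla_{X_a}\psi,X_a\cdot\psi)=\bar\tau .
\]
Moreover,
$\nabla_i(X_a\cdot\psi)=-z_ae_i\cdot\psi+X_a\cdot\nabla_i\psi$, so that
$\sum_aQ(X_a\cdot\psi)=n$. Therefore
\[
\sum_aQ(W_a)=\int\big(\tau^2+|v|^2-(n-1)\lambda\big)-\frac{\bar\tau^2}n ,
\]
and the formula follows from \eqref{dirac}.
\end{proof}

The next estimate goes in the opposite direction and does not use stability.
Its proof is that of the almost-Schur lemma \cite{DT}.

\begin{lemma}\label{lem:schur}
If $\psi$ is harmonic and $\tau$ is not constant, then
\[
\frac1n\int(\tau-\bar\tau)^2<(n-1)\int|T_0|^2 .
\]
\end{lemma}

\begin{proof}
Put $N=\frac1n\int(\tau-\bar\tau)^2>0$ and solve $\Delta u=\tau-\bar\tau$.
Since $\Div T=0$,
\[
0=\int\inp T{\Hess u}=N+\int\inp{T_0}{\Hess_0u},
\]
where $\Hess_0u$ is the trace-free Hessian. By \eqref{ricci} applied to
$\nabla u$,
\[
\int|\Hess_0u|^2=(n-1)\Big(N-\int|\nabla u|^2\Big)<(n-1)N .
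\]
The first identity shows that $T_0$ is not identically zero. The
Cauchy--Schwarz inequality then gives $N^2<(n-1)N\int|T_0|^2$.
\end{proof}

\begin{theorem}\label{thm:spinor}
For a $\Gtwo$-structure on the round $S^7$, or a frame on the round $S^3$,
the following conditions are equivalent:
\begin{enumerate}[\rm (i)]
\item The structure is harmonic and stable.
\item The structure is an absolute minimum of the energy.
\item The structure is defined by a Killing spinor.
\end{enumerate}
\end{theorem}

\begin{proof}
For a unit spinor, $|\Dir\psi|^2\leq n\lambda$, and the Lichnerowicz formula
gives $\int|\Dir\psi|^2=\int\lambda+\frac14n(n-1)$. Hence
$\int\lambda\geq n/4$, with equality for Killing spinors; this is Friedrich's
inequality \cite{Fr1}. So (iii) implies (ii), which implies (i).

Assume (i). By Lemma \ref{lem:test}, Lemma \ref{lem:schur} and \eqref{CS},
the function $\tau$ is constant. Lemma \ref{lem:test} then shows that $T_0=0$
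and that equality holds in \eqref{CS}. Thus
\[
TX=\frac\tau nX+\frac1{n-1}\,v\times X .
\]
Now $T^t=\frac{2\tau}n\Id-T$, so $\Div T^t=0$. Taking $X=v$ in
\eqref{bianchi} gives $\tau|v|^2=0$. If $\tau\neq0$, then $T=\frac\tau n\Id$,
and \eqref{codazzi} gives $\frac\tau n=\pm\frac12$. This is (iii).

It remains to exclude $\tau=0$. In that case $\psi$ is parallel for the
connection of Lemma \ref{lem:weyl} with $\theta=-\frac2{n-1}v$. From
$R'(X,Y)\psi=0$ we get
\[
PX\times Y=PY\times X .
\]
Taking the inner product with $Y$ yields $\inp{PY\times X}Y=0$ for all $X$.
So $Y\times PY=0$, and $PY$ is always collinear with $Y$. Hence $P$ is a
multiple of the identity at each point, and the displayed equation gives
$P=0$. This contradicts Lemma \ref{lem:weyl}.
\end{proof}

\begin{remark}
The proof uses stability only through $\sum_aQ(W_a)\geq0$. So every harmonic
unit spinor which is not a Killing spinor is destabilised by one of the $n+1$
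explicit fields $W_a$.
\end{remark}

\begin{example}
If $T$ is symmetric, then $v=0$, and \eqref{bianchi} shows that $\psi$ is
harmonic exactly when $\tau$ is constant. This applies to the canonical
spinor of the $3$-Sasakian sphere $S^7$, for which $T$ has two distinct
constant eigenvalues \cite{AF}. In this case
$\sum_aQ(W_a)=-6\int|T_0|^2<0$.
\end{example}

\section{Stable unit vector fields}

An $\SO(n-1)$-structure is a unit vector field $V$, and
$|\xi|^2=|\nabla V|^2=\lambda$. Thus \eqref{harm} and \eqref{Q} apply with
$\psi=V$. We write $AX=\nabla_XV$ and $\delta=\Div V$, and we denote by $\Pi$
the orthogonal projection onto $V^\perp$.

The endomorphism $A$ takes values in $V^\perp$. Splitting its restriction to
$V^\perp$ into scalar, trace-free symmetric and skew-symmetric parts gives
$\delta^2-\tr A^2\leq(n-2)\lambda$. By \eqref{ricci}, we recover the known
bound
\begin{equation}\label{lower}
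\int|\nabla V|^2\geq\frac{n-1}{n-2}
\end{equation}
for all unit vector fields of class $W^{1,2}$; cf.\ \cite{Bri,BW,BBG}.
Equality holds for the \emph{Hopf fields} on $S^3$, that is, for the unit
Killing fields. For every $n\geq3$ it also holds for the \emph{radial fields}
$\nabla r$, where $r$ is the distance to a point. The radial fields are
singular at two antipodal points.

\subsection{The three-sphere}
Here $V^\perp$ is an oriented plane bundle. Let $I$ be its rotation by a
right angle.

\begin{lemma}\label{lem:hc}
A stable harmonic unit vector field on $S^3$ satisfies
$AA^t=\frac\lambda2\Pi$.
\end{lemma}

\begin{proof}
For $W\perp V$ we have $|\nabla W|^2=|\Pi\nabla W|^2+|A^tW|^2$. The rotation
$I$ commutes with the connection $\Pi\nabla$, and
$|A^tW|^2+|A^tIW|^2=\lambda|W|^2$. Therefore
\[
Q(IW)-Q(W)=\int\big(\lambda|W|^2-2|A^tW|^2\big).
\]
For a Killing field $K$, put $W_K=AK-\nabla_VK$. It is the variation field of
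a family of congruent unit vector fields, so $Q(W_K)=0$.

Let $K$ run over an orthonormal basis of $\mathfrak{so}(4)$. At a given point
we may assume that the pairs $(K,\nabla K)$ are $(e_i,0)$ and
$(0,e_i\wedge e_j)$, $i<j$. Hence $\sum_KW_K\otimes W_K=AA^t+\Pi$. If $b_1$
and $b_2$ are the eigenvalues of $AA^t$ on $V^\perp$, then $\lambda=b_1+b_2$
and
\[
0\leq\sum_KQ(IW_K)
=\int\big(\lambda(\lambda+2)-2(b_1^2+b_2^2+\lambda)\big)
=-\int(b_1-b_2)^2 .\qedhere
\]
\end{proof}

The next result is local.

\begin{proposition}\label{prop:shear}
Let $V$ be a harmonic unit vector field on an open subset of $S^3$ such that
$AA^t=\frac\lambda2\Pi$. Then $AV=0$, and $A$ commutes with $I$ on $V^\perp$.
\end{proposition}

\begin{proof}
Extend the metric complex-bilinearly. Let $w$ be a nowhere zero local section
of $V^\perp\otimes\mathbb C$ with $\inp ww=0$, and put $m=A^tw$. By
hypothesis $Am=\frac\lambda2w$ and $\inp mm=0$. It suffices to prove that
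$\inp mw=0$. Indeed, $m$ is then a null vector in the span of $w$ and $V$,
hence a multiple of $w$, and both assertions follow.

Suppose that $\inp mw\neq0$ on some open set. Shrinking this set and
rescaling $w$, we may assume that $\inp mw=1$. The field $e=V-\inp Vmw$ is
orthogonal to $w$ and $m$, and $\inp ee=1$. Put $\alpha=w^\flat$,
$\beta=m^\flat$ and $\gamma=e^\flat$. Since
$\inp{\nabla w}e=\inp{\nabla w}V=-\beta$, there are complex one-forms $b$ and
$\nu$ such that
\[
\nabla w=b\otimes w-\beta\otimes e,\qquad
\nabla m=-b\otimes m-\nu\otimes e,\qquad
\nabla e=\beta\otimes m+\nu\otimes w .
\]
The connection is torsion-free, so
\[
d\alpha=b\wedge\alpha-\beta\wedge\gamma,\qquad
d\beta=-b\wedge\beta-\nu\wedge\gamma .
\]
It has constant curvature one, so
\begin{align}
b\wedge\beta-d\beta&=\gamma\wedge\alpha,\label{c1}\\
d\nu+b\wedge\nu&=\beta\wedge\gamma,\label{c2}\\
db+\beta\wedge\nu&=\beta\wedge\alpha.\label{c3}
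\end{align}

Write $b=b_1\alpha+b_2\beta+b_3\gamma$ and
$\nu=\nu_1\alpha+\nu_2\beta+\nu_3\gamma$. Equation \eqref{c1} reads
$2b\wedge\beta+\nu\wedge\gamma=\gamma\wedge\alpha$. Thus
\[
b_1=0,\qquad\nu_1=-1,\qquad\nu_2=2b_3 .
\]
The formula for $\nabla m$ gives $\Div m=-b_1-\nu_3$. On the other hand,
$m=A^tw$ and the harmonic equation give
\[
\Div m=\inp{\Delta V}w+\sum_i\inp{Ae_i}{\nabla_iw}=b(m)-\inp{Am}e=b_1 .
\]
Hence $\nu_3=0$ and $\nu=-\alpha+2b_3\beta$. Equation \eqref{c2} now becomes
\[
-2b\wedge\alpha+2\,db_3\wedge\beta-2b_3\,\nu\wedge\gamma=0 .
\]
The coefficient of $\alpha\wedge\gamma$ is $4b_3$, so $b_3=0$. Then
$b\wedge\alpha=0$, so $b=0$ and $\nu=-\alpha$. Finally, \eqref{c3} reads
$-\beta\wedge\alpha=\beta\wedge\alpha$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:hopf}
A harmonic unit vector field on $S^3$ is stable if and only if it is a Hopf
field.
\end{theorem}

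\begin{proof}
Hopf fields are absolute minima by \eqref{lower}. Conversely, let $V$ be
stable. By Lemma \ref{lem:hc} and Proposition \ref{prop:shear}, we have
$AV=0$, $A+A^t=\delta\Pi$ and $A^tA=\frac\lambda2\Pi$. As $V$ is geodesic,
the Riccati equation $\nabla_VA=-A^2-\Pi$ holds. Hence
\[
V(\lambda)=2\inp{\nabla_VA}A=-(\lambda+2)\delta .
\]
Taking the divergence of $\nabla^*\nabla V=\lambda V$, we get
\[
-\Delta\delta-2\delta=\lambda\delta+V(\lambda)=-2\delta .
\]
So $\delta$ is constant, and it vanishes because it is a divergence. Thus $A$
is skew-symmetric and $V$ is a Killing field.
\end{proof}

\subsection{Spheres of dimension at least nine}
We now admit singularities. A unit vector field $V$ of class $W^{1,2}$ is
\emph{weakly harmonic} if
\begin{equation}\label{weak}
\int\inp{\nabla V}{\nabla Z}=\int\lambda\inp VZ
\end{equation}
for all bounded vector fields $Z$ of class $W^{1,2}$. It is \emph{stable} if,
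in addition, $Q(W)\geq0$ for all bounded $W\perp V$ of class $W^{1,2}$. For
smooth $V$ these are the previous notions. The radial fields are absolute
minima by \eqref{lower}, so they are weakly harmonic and stable.

\begin{theorem}\label{thm:radial}
If $n\geq9$, every stable weakly harmonic unit vector field on $S^n$ is
radial. In particular, no smooth harmonic unit vector field on $S^n$ is
stable.
\end{theorem}

In the next three lemmas, $n\geq4$ and $V$ is a stable weakly harmonic unit
vector field. We put $\kappa=\frac{n-1}{n-3}$.

\begin{lemma}\label{lem:hardy}
Every bounded function $\varphi$ of class $W^{1,2}$ satisfies
\[
\int\lambda\varphi^2\leq\kappa\int\big(|\nabla\varphi|^2+\varphi^2\big).
\]
\end{lemma}

\begin{proof}
Let $W_a=\Pi X_a$. Then
$\nabla_iW_a=-z_a\Pi e_i-\inp a{Ae_i}V-\inp aVAe_i$. Therefore
\[
\sum_a|W_a|^2=n-1,\qquad\sum_a\inp{W_a}{\nabla W_a}=0,\qquad
\sum_a|\nabla W_a|^2=n-1+2\lambda ,
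\]
and
\[
0\leq\sum_aQ(\varphi W_a)
=(n-1)\int\big(|\nabla\varphi|^2+\varphi^2\big)-(n-3)\int\lambda\varphi^2 .
\qedhere
\]
\end{proof}

Next we choose the radial field with which $V$ is to be compared. Given
$p\in S^n$, let $r$ be the distance to $p$, and write
\[
e=\nabla r,\qquad s=\sin r,\qquad k=\cot r,\qquad
\mu=|\nabla e|^2=(n-1)k^2 .
\]
Decompose $V=ye+v$ with $v\perp e$, and put $\eta=1-y$.

\begin{lemma}\label{lem:pole}
The point $p$ can be chosen so that $\bar y\geq0$ and so that $v$, regarded
as a map into $\mathbb R^{n+1}$, has zero mean on the equator $r=\pi/2$.
\end{lemma}

\begin{proof}
Let $F(p)$ be the mean of $v=V-\inp Vpp$ on the equator. The map $F$ is
continuous, by the trace theorem and the continuity of the action of
rotations on $W^{1,2}$. Moreover, $F(p)\perp p$ and $F(-p)=F(p)$. If $F$ had
no zeros, $F/|F|$ would be homotopic to the identity of $S^n$. This is
impossible, because an even map has even degree. So $F(p)=0$ for some $p$.
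Replacing $p$ by $-p$ changes the sign of $y$.
\end{proof}

The main step converts the non-linear equation and the stability condition
into a \emph{quadratic} inequality for the pair $(v,\eta)$. Let
$\widehat\nabla v$ be the component of $\nabla v$ with values in $e^\perp$,
and put $q=2-\kappa$.

\begin{lemma}\label{lem:quadratic}
For every choice of $p$, the quantity
\[
\Bq=\int\Big(|\widehat\nabla v|^2-(n-2)k^2|v|^2+q|\nabla\eta|^2
+(\mu-\kappa)\eta^2+6k\inp v{\nabla\eta}\Big)
\]
is non-positive.
\end{lemma}

\begin{proof}
All the integrals below converge, since $v$ and $\eta$ are bounded and $k^2$
is integrable. From $\nabla_Xe=k(X-\inp Xee)$ we obtain
\[
\nabla_XV=\big(X(y)-k\inp vX\big)e+\widehat\nabla_Xv+y\nabla_Xe .
\]
Using $y^2=1-|v|^2$, it follows that
\[
\lambda-\mu=|\nabla y|^2+|\widehat\nabla v|^2-(n-2)k^2|v|^2
-2k\inp v{\nabla y}+2ky\Div_Sv ,
\]
where $\Div_S$ is the divergence on the level spheres of $r$. Integrating by
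parts on these spheres gives
\begin{equation}\label{id1}
\int(\lambda-\mu)=\int\Big(|\nabla\eta|^2+|\widehat\nabla v|^2
-(n-2)k^2|v|^2+4k\inp v{\nabla\eta}\Big).
\end{equation}

Both $V$ and $e$ are weakly harmonic. Use \eqref{weak} for $V$ with
$Z=(1+\eta)e$, and for $e$ with $Z=(1+\eta)V$, and subtract. The terms
$(1+\eta)\inp{\nabla V}{\nabla e}$ cancel. Since $(1+\eta)y=1-\eta^2$ and
\[
\inp{\nabla_XV}e-\inp{\nabla_Xe}V=-X(\eta)-2k\inp vX ,
\]
the result is
\begin{equation}\label{id2}
\int(\lambda-\mu)(1-\eta^2)
=-\int\big(|\nabla\eta|^2+2k\inp v{\nabla\eta}\big).
\end{equation}
Subtracting \eqref{id2} from \eqref{id1}, we get
\[
\int\lambda\eta^2=\int\Big(|\widehat\nabla v|^2-(n-2)k^2|v|^2
+2|\nabla\eta|^2+\mu\eta^2+6k\inp v{\nabla\eta}\Big).
\]
Now apply Lemma \ref{lem:hardy} with $\varphi=\eta$.
\end{proof}

To estimate $\Bq$ from below we need two inequalities of Hardy type.

\begin{lemma}\label{lem:oned}
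Let $f=f(r)$ be a bounded function of class $W^{1,2}$ on $S^n$. For every
real number $b$,
\begin{equation}\label{H1}
\int f'^2\geq\int\big(b-b(b+n-2)k^2\big)f^2 .
\end{equation}
If $f(\pi/2)=0$, then also
\begin{equation}\label{H2}
\int f'^2\geq\int\big(n-6+2(n-4)k^2\big)f^2 .
\end{equation}
\end{lemma}

\begin{proof}
Expand $\int(f'-hf)^2\geq0$ and integrate by parts with respect to
$s^{n-1}dr$. This gives
\[
\int f'^2\geq-\int\big(h'+(n-1)kh+h^2\big)f^2 .
\]
Take $h=bk$ for \eqref{H1}, and $h=-2k-\tan r$ on each hemisphere for
\eqref{H2}. There are no boundary terms at the poles, because $f$ is bounded.
In the second case there are none at the equator, because
$f^2=o(|r-\pi/2|)$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Since $n\geq9$, we have $\kappa\leq\frac43$ and $q\geq\frac23$. Choose $p$ as
in Lemma \ref{lem:pole}. By parallel transport along the meridians, we regard
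$v$ as a family of vector fields on the unit sphere $S^{n-1}$, whose
connection we denote by $\nabla^0$. Then
\[
|\widehat\nabla v|^2=|\partial_rv|^2+s^{-2}|\nabla^0v|^2,\qquad
\inp v{\nabla\eta}=s^{-1}\inp v{\nabla^0\eta}.
\]
Let $Y_0=1,Y_1,Y_2,\dots$ be an orthonormal basis of eigenfunctions on
$S^{n-1}$, with eigenvalues $\Lambda_j$. For $j\geq1$, either
$\Lambda_j=n-1$ or $\Lambda_j\geq2n$. Expand
\[
\eta=\sum_{j\geq0}\eta_j(r)Y_j,\qquad
v=\sum_{j\geq1}u_j(r)\frac{\nabla^0Y_j}{\sqrt{\Lambda_j}}+v_* ,
\]
where $v_*$ is divergence-free on each level sphere. By Lemma \ref{lem:pole},
\begin{equation}\label{zero}
u_j(\pi/2)=0\qquad\text{whenever }\Lambda_j=n-1 .
\end{equation}
The field $\nabla^0Y_j$ is an eigenfield of $(\nabla^0)^*\nabla^0$ with
eigenvalue $\Lambda_j-n+2$. Therefore
$\Bq=\Bq_*+\Bq_0+\sum_{j\geq1}\Bq_j$, where
\begin{align*}
\Bq_*&=\int\big(|\widehat\nabla v_*|^2-(n-2)k^2|v_*|^2\big),\\
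\Bq_0&=\int\big(q\eta_0'^2+((n-1)k^2-\kappa)\eta_0^2\big),\\
\Bq_j&=\int\Big(u_j'^2+\Big(\frac{\Lambda_j-n+2}{s^2}-(n-2)k^2\Big)u_j^2\Big)\\
&\quad+\int\Big(q\eta_j'^2
+\Big(\frac{q\Lambda_j}{s^2}+(n-1)k^2-\kappa\Big)\eta_j^2\Big)
+6\sqrt{\Lambda_j}\int\frac ks\,u_j\eta_j .
\end{align*}
We estimate these terms separately, using $s^{-2}=1+k^2$.

\emph{The term $\Bq_*$.} By \eqref{ricci} on $S^{n-1}$, a divergence-free
field $Z$ there satisfies $\int|\nabla^0Z|^2\geq(n-2)\int|Z|^2$. Hence
\begin{equation}\label{Bstar}
\Bq_*\geq(n-2)\int|v_*|^2 .
\end{equation}

\emph{The terms $\Bq_j$, $j\geq1$.} Write $\Lambda=\Lambda_j$ and
$C=q(\Lambda+3n-15)+n-1$. By \eqref{H1} with $b=-3$, the second integral in
$\Bq_j$ is at least
\[
\int\big(Ck^2+q(\Lambda-3)-\kappa\big)\eta_j^2\geq\int(Ck^2+2)\eta_j^2 .
\]
Moreover,
\[
Ck^2\eta_j^2+6\sqrt\Lambda\,\frac ks\,u_j\eta_j
\geq-\frac{9\Lambda}C\,\frac{u_j^2}{s^2}.
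\]
Suppose that $\Lambda=n-1$. By \eqref{zero} and \eqref{H2}, the first
integral in $\Bq_j$ is at least $(n-5)\int u_j^2/s^2$. In this case
$C\geq(11n-35)/3$, so
\[
n-5-\frac{9\Lambda}C\geq4-\frac{27(n-1)}{11n-35}\geq4-\frac{27}8=\frac58 .
\]
Suppose that $\Lambda\geq2n$. By \eqref{H1} with $b=-2$, the first integral
is at least
\[
\int\big((\Lambda-4)k^2+\Lambda-n\big)u_j^2
\geq\frac\Lambda2\int\frac{u_j^2}{s^2}.
\]
In this case $C\geq28$, so
$\frac\Lambda2-\frac{9\Lambda}C\geq\frac{5\Lambda}{28}>\frac58$. In both
cases we conclude that
\begin{equation}\label{Bj}
\Bq_j\geq\frac58\int u_j^2+2\int\eta_j^2 .
\end{equation}

\emph{The term $\Bq_0$.} Write $q=q_1+q_2$, with $q_1=\frac{n-1}{2n}$. Then
$nq_2\geq\frac{n+3}6\geq2$. We apply \eqref{H1} with $b=2$ to
$q_1\int\eta_0'^2$, and the Poincar\'e inequality on $S^n$ to
$q_2\int\eta_0'^2$. The terms in $k^2$ cancel, and
$\kappa-2q_1=\frac2{n-3}+\frac1n\leq\frac49$. Hence
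\begin{equation}\label{B0}
\Bq_0\geq2\int(\eta_0-\bar\eta)^2-\frac49\int\eta_0^2
=\frac{14}9\int(\eta_0-\bar\eta)^2-\frac49\bar\eta^2 .
\end{equation}

Adding \eqref{Bstar}, \eqref{Bj} and \eqref{B0}, we obtain
\[
\Bq\geq\frac58\int\big(|v|^2+(y-\bar y)^2\big)-\frac49(1-\bar y)^2 .
\]
Since $|v|^2+y^2=1$, the integral equals $1-\bar y^2$. Since
$0\leq\bar y\leq1$, we have $(1-\bar y)^2\leq1-\bar y^2$. By Lemma
\ref{lem:quadratic},
\[
0\geq\Bq\geq\Big(\frac58-\frac49\Big)(1-\bar y^2).
\]
Thus $\bar y=1$, that is, $V=e$ almost everywhere.
\end{proof}

\begin{remark}\label{rem:open}
The estimates of $\Bq_j$ for $\Lambda_j=n-1$ fail when $n\leq8$. We do not
know whether $S^5$ or $S^7$ carries a stable harmonic unit vector field. By
Lemma \ref{lem:hardy} with $\varphi=1$, such a field would have
$\int|\nabla V|^2\leq2$ on $S^5$ and $\int|\nabla V|^2\leq\frac32$ on $S^7$.
For the Hopf fields these integrals are $4$ and $6$.
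\end{remark}

\end{document}
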